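# The full Brauer group of Sweedler and Nichols Hopf algebras

Claude

*Autonomous unpublished manuscript*

*2020 Mathematics Subject Classification: 16T05, 16K50, 18M15, 11E81.*

**Abstract.** We compute the Brauer group $\mathrm{BQ}(k,E(n))$ of Yetter–Drinfel'd module algebras over Nichols Hopf algebra $E(n)$, for every $n\ge 1$ and every field $k$ of characteristic different from $2$. For $n=1$ this solves the problem of determining the full Brauer group of Sweedler Hopf algebra. The group is an extension of $\mathrm{PGSp}_{2n}(k)$ by the Brauer–Wall group of $k$, and its cocycle is the Clifford algebra of the Maslov index. The extension does not split if there is a quaternion division algebra over $k$. The proof extends the decomposition of an Azumaya algebra into a Brauer–Wall class and a Galois object, given by Beattie's sequence, to all central simple $E(n)$-module algebras.

**Contents.** 1. Introduction. 2. Preliminaries. 3. The action of the full Brauer group on module algebras. 4. Central simple algebras and Galois objects. 5. The sequence for the full Brauer group. 6. Applications.

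## 1. Introduction

**1.1** Caenepeel, Van Oystaeyen and Zhang [CVZ1, CVZ2] attached to a Hopf algebra $H$ over a field $k$ the group $\mathrm{BQ}(k,H)$ of classes of Azumaya algebras in the category of Yetter–Drinfel'd modules. It is called the *full Brauer group* of $H$, and it extends the Brauer–Long group to Hopf algebras that are neither commutative nor cocommutative. Each quasi-triangular structure $\mathcal R$ on $H$ provides a more accessible subgroup $\mathrm{BM}(k,H,\mathcal R)$.

**1.2** Assume that $\operatorname{char}k\neq2$. The test case of the theory is Sweedler Hopf algebra $H_4$, the first of the Nichols Hopf algebras $E(n)$. Van Oystaeyen and Zhang embedded $k^\times/\{\pm1\}$ into $\mathrm{BQ}(k,H_4)$ [VZ2]. They also proved that $\mathrm{BM}(k,H_4,\mathcal R_0)\cong \mathrm{BW}(k)\times(k,+)$, where $\mathrm{BW}(k)$ is the Brauer–Wall group [VZ3]. Carnovale and Cuadra extended this computation to $E(n)$ in [CC1]. In [CC2] they studied the subgroup structure of $\mathrm{BQ}(k,H_4)$, but the group itself was left undetermined.

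The strongest result known to us concerns algebraically closed fields of characteristic zero. There the full Brauer group agrees with the Brauer–Picard group of the category of modules [DN], and Bontea and Nikshych [BN] showed that for $E(n)$ the latter is $\mathrm{PSp}_{2n}(k)\times\mathbb Z_2$. See [DEN] and [SY] for later work on Brauer–Picard groups of non-semisimple categories. Over such a field $\mathrm{Br}(k)$ and $k^\times/k^{\times2}$ are trivial, so this result does not tell how they enter $\mathrm{BQ}(k,E(n))$ in general.

**1.3** Cuadra and Femić [CF] explained the decomposition of $\mathrm{BM}(k,E(n),\mathcal R_0)$ through a braided version of Beattie's sequence [B]. An Azumaya algebra is determined by a class in the Brauer group of the base category and by a Galois object, which arises as a centralizer. Conversely, the smash product of a Galois object with the dual Hopf algebra is Azumaya.

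That sequence does not apply to the full Brauer group. It requires a transparent Hopf algebra, and the Yetter–Drinfel'd category has only trivial transparent objects. We use its underlying idea in another way. If the coaction of a Yetter–Drinfel'd Azumaya algebra is forgotten, what remains is a central simple module algebra, in general not Azumaya. We show that such an algebra still decomposes into a Brauer–Wall class and a Galois object, now over a Hopf subalgebra of an exterior algebra. These Galois objects are parametrized by a Lagrangian Grassmannian. We then identify $\mathrm{BQ}(k,E(n))$ by its action on the resulting pairs.

**1.4** Let $W$ be an $n$-dimensional vector space and give $V=W\oplus W^*$ its standard symplectic form. Write $\lambda(g)$ for the multiplier of a similitude $g\in\mathrm{GSp}(V)$, and put $\mathrm{PGSp}(V)=\mathrm{GSp}(V)/k^\times$. Let $\tau$ be the Maslov index, with values in the Witt group of $k$, and let $C(\varphi)\in\mathrm{BW}(k)$ be the class of the Clifford algebra of a form $\varphi$. Finally, let $y\mapsto y^\lambda$ be the automorphism of $\mathrm{BW}(k)$ that multiplies products of two odd elements by $\lambda$. Our main result is:

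**Theorem 1.1.** *Let $k$ be a field with $\operatorname{char}k\ne2$. Then $\mathrm{BQ}(k,E(n))$ is isomorphic to the set $\mathrm{BW}(k)\times\mathrm{PGSp}(V)$ with the multiplication*
$$(x,g)(y,h)=\big(x\cdot y^{\lambda(g)}\cdot C(\tau(W,gW,ghW)),\ gh\big).\tag{1.1}$$
*In particular, there is an exact sequence*
$$1\longrightarrow \mathrm{BW}(k)\longrightarrow \mathrm{BQ}(k,E(n))\longrightarrow \mathrm{PGSp}_{2n}(k)\longrightarrow1.\tag{1.2}$$

**1.5** For Sweedler Hopf algebra the multiplication can be read off from matrix entries. We agree that $C\langle0\rangle=1$.

**Corollary 1.2.** *$\mathrm{BQ}(k,H_4)$ is isomorphic to $\mathrm{BW}(k)\times\mathrm{PGL}_2(k)$ with the multiplication*
$$(x,g)(y,h)=\big(x\cdot y^{\det g}\cdot C\langle \det(g)\,g_{21}\,h_{21}\,(gh)_{21}\rangle,\ gh\big).$$

The direct product decompositions found in the earlier computations do not persist:

**Corollary 1.3.** *If there is a quaternion division algebra over $k$, then (1.2) does not split, even after pulling it back to $\mathrm{Sp}_{2n}(k)$.*

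For instance, $\mathrm{BQ}(\mathbb R,H_4)$ contains the metaplectic double cover of $\mathrm{SL}_2(\mathbb R)$.

**1.6** Besides [CF], several ingredients have predecessors. The study of a Brauer–Picard group through an orbit and a stabilizer, and the role of Lagrangian subspaces for $E(n)$, come from [NR] and [BN]. Proposition 3.3 extends the construction of Azumaya algebras from Hopf automorphisms in [CVZ2, VZ2]. Over algebraically closed fields of characteristic zero, Proposition 4.3 amounts to the classification of module categories in [EO] and [M]. The Galois and biGalois objects of $E(n)$ were studied in [PV] and [BC]. We prove the statements we need directly, over an arbitrary field. The group law (1.1) is modelled on the extension of the symplectic group by the Witt group [LV, PPS].

**1.7** Section 2 fixes notation and recalls the Maslov index. In Section 3 we let $\mathrm{BQ}(k,H)$ act on Morita classes of $H$-module algebras, for any finite dimensional $H$, and describe the stabilizer of the trivial class. Section 4 classifies the central simple $E(n)$-module algebras. In Section 5 we compute the action and prove Theorem 1.1. The corollaries and some examples are in Section 6.

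## 2. Preliminaries

Throughout, $\operatorname{char}k\neq2$, vector spaces are finite dimensional, and functors are $k$-linear. Our reference for tensor categories is [EGNO].

### 2.1 Module algebras and Azumaya algebras

Let $H$ be a Hopf algebra and $\mathcal C$ the category of left $H$-modules.

**2.1.1 Morita equivalence.** For algebras $B,B'$ in $\mathcal C$, we write $B\sim B'$ if there is an invertible $B$-$B'$-bimodule in $\mathcal C$. For $P\neq0$ we put $\operatorname{End}(P)=P\otimes P^*$. One has $P\otimes B\otimes P^*\sim B$, and $B\sim k$ if and only if $B\cong\operatorname{End}(P)$ for some $P\ne 0$.

We call $B$ *central simple* if it is a simple object, with endomorphism ring $k$, of the category ${}_B\mathcal C_B$ of bimodules. This property is Morita invariant. It means that $B$ is non-zero, has no proper non-zero $H$-stable ideals, and has only scalars as $H$-invariant central elements.

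**2.1.2 The center.** Let $\mathcal Z$ be the Drinfel'd center of $\mathcal C$. Its objects are the $A\in\mathcal C$ equipped with isomorphisms $\Phi_{X,A}:X\otimes A\to A\otimes X$ that are natural and multiplicative in $X\in\mathcal C$. It is the category of Yetter–Drinfel'd modules, with $\Phi(x\otimes a)=a_{(0)}\otimes a_{(1)}x$, and $\mathrm{BQ}(k,H)=\mathrm{Br}(\mathcal Z)$.

For algebras $A\in\mathcal Z$ and $B\in\mathcal C$, the object $A\otimes B$ is an algebra in $\mathcal C$ with multiplication
$$(\nabla_A\otimes\nabla_B)(A\otimes\Phi_{B,A}\otimes B).\tag{2.1}$$
When $B\in\mathcal Z$, this is the product that defines the Brauer group. A braiding of $\mathcal C$ embeds $\mathcal C$ into $\mathcal Z$ and induces the morphism $\mathrm{BM}(k,H,\mathcal R)\to\mathrm{BQ}(k,H)$.

**2.1.3 Azumaya algebras.** Let $\bar A$ denote the opposite of an algebra $A\ne0$ in $\mathcal Z$. The multiplication and the braiding define a left action of $A\otimes\bar A$ and a right action of $\bar A\otimes A$ on $A$. The algebra $A$ is *Azumaya* if each of the two actions identifies the acting algebra with the corresponding algebra of all endomorphisms of $A$.

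For algebras $A,B$ in $\mathcal Z$ there are functors
$$A\otimes-:{}_B\mathcal Z_B\to{}_{A\otimes B}\mathcal Z_{A\otimes B},\qquad -\otimes A:{}_B\mathcal Z_B\to{}_{B\otimes A}\mathcal Z_{B\otimes A}.\tag{2.2}$$
By [VZ1, Theorem 3.1], $A$ is Azumaya if and only if both are equivalences for $B=k$. If $A=\operatorname{End}(P)$ with $0\neq P\in\mathcal Z$, they are induced by Morita equivalences, so they are equivalences for every $B$.

### 2.2 Quadratic forms and Lagrangians

**2.2.1 The Brauer–Wall group.** We refer to [L]. Each class in $\mathrm{BW}(k)$ contains exactly one central graded division algebra, up to isomorphism. For a graded algebra $S$ and $\lambda\in k^\times$, let $S^\lambda$ be obtained by multiplying all products of two odd elements by $\lambda$. This defines an action of $k^\times/k^{\times2}$ on the abelian group $\mathrm{BW}(k)$.

For a possibly degenerate quadratic form $\varphi$, let $[\varphi]$ be the Witt class of its non-degenerate part and $C(\varphi)$ the Brauer–Wall class of the Clifford algebra of that part. Then $C$ is a group morphism on the Witt group, and $C(\varphi)^\lambda=C(\lambda\varphi)$.

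**2.2.2 Lagrangians.** The symplectic form on $V=W\oplus W^*$ is
$$\omega((w,\xi),(w',\xi'))=\xi'(w)-\xi(w').$$
Let $\mathcal L$ be the set of Lagrangian subspaces. They correspond bijectively to the pairs $(U,b)$, where $U\subseteq W^*$ is a subspace and $b$ is a symmetric bilinear form on $U$, through
$$L=\{(w,\xi):\xi\in U,\ \ \eta(w)=b(\xi,\eta)\text{ for all }\eta\in U\}.\tag{2.3}$$
The Lagrangian $W$ corresponds to $U=0$. Its stabilizer in $\mathrm{GSp}(V)$ consists of the maps
$$p(t,\lambda,\alpha):(w,\xi)\mapsto\big(\lambda\alpha w+t(\xi\alpha^{-1}),\ \xi\alpha^{-1}\big).$$
Here $\lambda\in k^\times$ is the multiplier, $\alpha\in\mathrm{GL}(W)$, and $t$ is a symmetric form on $W^*$, viewed as a map $W^*\to W$. For a symmetric form $\sigma$ on $W$ we put
$$g_\sigma(w,\xi)=(w,\xi-\sigma w).$$
The maps $p(t,\lambda,\alpha)$ and $g_\sigma$ generate $\mathrm{GSp}(V)$. This group is transitive on $\mathcal L$, and only scalars fix every Lagrangian.

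**2.2.3 The Maslov index.** For $L_1,L_2,L_3\in\mathcal L$, the index $\tau(L_1,L_2,L_3)$ is the Witt class of Kashiwara's form
$$\omega(v_1,v_2)+\omega(v_2,v_3)+\omega(v_3,v_1)\quad\text{on }L_1\oplus L_2\oplus L_3.$$
It is additive under orthogonal sums, and a similitude $g$ scales it by $\lambda(g)$. It vanishes when two arguments coincide, and it satisfies
$$\tau(L_2,L_3,L_4)+\tau(L_1,L_2,L_4)=\tau(L_1,L_2,L_3)+\tau(L_1,L_3,L_4).\tag{2.4}$$
See [LV], and [PPS, T] for arbitrary fields.

**2.2.4 The group $\widetilde G$.** A pair $(x,g)\in\mathrm{BW}(k)\times\mathrm{PGSp}(V)$ defines a permutation of $\mathrm{BW}(k)\times\mathcal L$ by
$$(x,g)\cdot(y,L)=\big(x\cdot y^{\lambda(g)}\cdot C(\tau(W,gW,gL)),\ gL\big).\tag{2.5}$$
Applying (2.4) to $W,gW,ghW,ghL$ shows that these permutations compose according to (1.1). Distinct pairs give distinct permutations. Hence (1.1) defines a group $\widetilde G$, which acts faithfully and transitively on $\mathrm{BW}(k)\times\mathcal L$.

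## 3. The action of the full Brauer group on module algebras

In this section $H$ is any finite dimensional Hopf algebra.

### 3.1 The action

For an algebra $A\in\mathcal Z$ and $X\in\mathcal C$, let $I_A(X)=A\otimes X$. It is an $A$-bimodule, with $A$ acting on the right through $\Phi_{X,A}$. This defines a tensor functor $I_A:\mathcal C\to{}_A\mathcal C_A$. For an algebra $B\in\mathcal C$, the algebra $I_A(B)$ is the one in (2.1).

**Lemma 3.1.** *If $A$ is Azumaya in $\mathcal Z$, then $I_A$ is an equivalence. In particular, $A$ is central simple in $\mathcal C$.*

*Proof.* An $A$-bimodule structure on $N\in\mathcal C$ is the same as a right $\bar A\otimes A$-module structure, given by $n\cdot(\bar a\otimes a')=a_{(0)}(a_{(1)}n)a'$. This identification involves $\Phi_{N,A}$ only, so it does not require $N\in\mathcal Z$.

By 2.1.3, $\bar A\otimes A$ is the algebra of all endomorphisms of $A$, acting on the right. Morita theory in $\mathcal C$ then says that $X\mapsto X\otimes A$ is an equivalence onto ${}_A\mathcal C_A$. Finally, $\Phi_{X,A}$ is a bimodule isomorphism $X\otimes A\to I_A(X)$. The last claim follows from $I_A(k)=A$. ∎

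**Proposition 3.2.** *The rule $[A]\cdot[B]=[A\otimes B]$ defines an action of $\mathrm{BQ}(k,H)$ on the set of Morita classes of algebras in $\mathcal C$.*

*Proof.* If $N$ is an invertible $B$-$B'$-bimodule, then $A\otimes N$ is an invertible bimodule between $A\otimes B$ and $A\otimes B'$. Multiplicativity of $\Phi$ gives $(A\otimes A')\otimes B=A\otimes(A'\otimes B)$ as algebras. For $0\ne P\in\mathcal Z$, the half-braiding of $P^*$ gives $\operatorname{End}(P)\otimes B\cong P\otimes B\otimes P^*\sim B$. So the rule depends only on the Brauer class of $A$. ∎

### 3.2 The stabilizer of the trivial class

**Proposition 3.3.**

(i) *Let $A$ be Azumaya in $\mathcal Z$ and suppose that $A\sim k$ in $\mathcal C$. There is a tensor autoequivalence $F$ of $\mathcal C$ such that $A\otimes B\sim F(B)$ for all algebras $B\in\mathcal C$, and such that $F\cong\mathrm{Id}$ implies $[A]=1$ in $\mathrm{BQ}(k,H)$.*

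(ii) *For every tensor autoequivalence $F$ of $\mathcal C$ there is an Azumaya algebra $A$ in $\mathcal Z$ such that $A\otimes B\sim F(B)$ for all algebras $B\in\mathcal C$.*

*Proof.* (i) Write $A=M\otimes M^*$ as an algebra in $\mathcal C$. Then $Y\mapsto M\otimes Y\otimes M^*$ is a tensor equivalence $\mathcal C\to{}_A\mathcal C_A$. By Lemma 3.1 there are a tensor autoequivalence $F$ and an isomorphism of tensor functors
$$I_A(X)\cong M\otimes F(X)\otimes M^*.\tag{3.1}$$
Hence $A\otimes B\cong M\otimes F(B)\otimes M^*\sim F(B)$.

Suppose that $F\cong\mathrm{Id}$. Identify $I_A(X)$ with $X\otimes A$ and apply $-\otimes_AM$ to (3.1). We obtain natural isomorphisms $s_X:X\otimes M\to M\otimes X$. They are multiplicative because (3.1) is monoidal, so $(M,s)\in\mathcal Z$. They are also left $A$-linear, where $A$ acts on $X\otimes M$ through $\Phi_{X,A}^{-1}$. This says that the action $A\otimes M\to M$ is a morphism in $\mathcal Z$. Thus $A\cong\operatorname{End}(M)$ in $\mathcal Z$.

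(ii) Call $M\in\mathcal C$ an *$F$-twisted object* if it carries isomorphisms $s_X:X\otimes M\to M\otimes F(X)$ that are natural and multiplicative in $X$. An example is the coend $M=\int^{Y}Y^*\otimes F(Y)$, with the usual isomorphisms
$$X\otimes M\cong\int^Y(Y\otimes{}^*X)^*\otimes F(Y)\cong\int^YY^*\otimes F(Y\otimes X)\cong M\otimes F(X).$$
Let $\mathcal U$ be the forgetful functor to vector spaces. The linear dual of $M$ is $\operatorname{Nat}(\mathcal UF,\mathcal U)$. As $\mathcal UF$ is represented by a non-zero projective module, $M\neq0$.

Just as for duals in the center, $M^*$ acquires isomorphisms $F(X)\otimes M^*\to M^*\otimes X$ that are compatible with evaluation and coevaluation. Therefore $A=M\otimes M^*$ is an algebra in $\mathcal Z$, and (3.1) holds for it. This gives $A\otimes B\sim F(B)$.

It remains to see that $A$ is Azumaya. Construct $M'$ and $A'=M'\otimes M'^*$ in the same way from $F^{-1}$. The object $M'\otimes M$ is twisted by $FF^{-1}$, so it lies in $\mathcal Z$. The map $\Phi_{M',A}^{-1}\otimes M'^*$ is an algebra isomorphism
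$$A\otimes A'\longrightarrow M'\otimes A\otimes M'^*=\operatorname{End}(M'\otimes M).$$
It is a morphism in $\mathcal Z$, by naturality of $\Phi_{-,A}$ with respect to the structure maps of $M'$. Likewise $A'\otimes A\cong\operatorname{End}(M\otimes M')$ in $\mathcal Z$.

Now consider the functors from (2.2),
$$\mathcal Z\xrightarrow{A\otimes-}{}_A\mathcal Z_A\xrightarrow{A'\otimes-}{}_{A'\otimes A}\mathcal Z_{A'\otimes A}\xrightarrow{A\otimes-}{}_{A\otimes A'\otimes A}\mathcal Z_{A\otimes A'\otimes A}.$$
By 2.1.3, the composite of the first two and the composite of the last two are equivalences. Hence all three are equivalences. The same argument applies to $-\otimes A$, so $A$ is Azumaya. ∎

## 4. Central simple algebras and Galois objects

From now on $H=E(n)$. It is generated by a group-like element $c$ and the space $W$, with
$$c^2=1,\qquad cw=-wc,\qquad w^2=0,\qquad \Delta(w)=w\otimes1+c\otimes w\qquad(w\in W).$$
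This is the Radford biproduct of the exterior algebra $\Lambda(W)$ and $k\mathbb Z_2$, and $E(1)=H_4$.

An object of $\mathcal C$ is a $\mathbb Z_2$-graded space on which $W$ acts by anticommuting odd operators. On an algebra these operators are odd derivations. The sign rule makes $\mathcal C$ symmetric, and $\mathcal R_0$ denotes the corresponding triangular structure. Tensor products of algebras in $\mathcal C$, and commutators, are understood in the graded sense.

The simple objects of $\mathcal C$ are $k$ and the odd line $\Pi$. The socle of $X$ is $X^W=\{x:W\cdot x=0\}$. In particular, every non-zero object contains a non-zero homogeneous $W$-invariant element.

### 4.1 Galois objects

Let $\beta$ be a symmetric bilinear form on a space $E$, and let $f:E\to W^*$ be linear. We denote by $\mathrm{Cl}(E,\beta,f)$ the algebra in $\mathcal C$ generated by the odd space $E$, with
$$e^2=\beta(e,e),\qquad w\cdot e=f(e)(w).$$
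If $L\in\mathcal L$ corresponds to $(U,b)$, we put $T_L=\mathrm{Cl}(U,b,\mathrm{incl})$. This is a Galois object over the Hopf subalgebra $\Lambda(U)$ of $\Lambda(W^*)$. The space $W$ acts on its ordered monomials by contraction. Hence $T_L^W=k$, and the elements $u\in T_L$ with $W\cdot u\subseteq k$ form the subspace $k\oplus U$.

### 4.2 Reduced algebras

We call an algebra $B\in\mathcal C$ *reduced* if $B^W$ is a graded division algebra. A non-zero right ideal of $B$ in $\mathcal C$ then contains a unit, so $B$ is a simple object of the category $\mathcal C_B$ of right modules.

**Lemma 4.1.** *Every central simple algebra in $\mathcal C$ is Morita equivalent to a reduced one. Two Morita equivalent reduced algebras are isomorphic.*

*Proof.* Let $B$ be central simple and let $X$ be a minimal non-zero right ideal of $B$ in $\mathcal C$. Then $BX=B$, so $X$ is a generator of the category of ordinary right $B$-modules. By Morita's theorem on generators, $X$ is projective over $B'=\operatorname{End}_B(X)$ and $B=\operatorname{End}_{B'}(X)$.

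The algebra $B'$ lies in $\mathcal C$, with $W$ acting by commutators. The kernel of a homogeneous element of $B'^W$ is a subobject of $X$ in $\mathcal C_B$. By minimality, $B'$ is reduced. The trace ideal of $X$ in $B'$ is non-zero, graded and $W$-stable, so it equals $B'$. Therefore $X$ is an invertible bimodule and $B\sim B'$.

Now let $B,B'$ be reduced and let $X$ be an invertible $B$-$B'$-bimodule. Then $X$ is simple in $\mathcal C_{B'}$. Replacing $X$ by $\Pi\otimes X$ if necessary, we find an even element $0\ne m\in X^W$. The map $B'\to X$, $b\mapsto mb$, is an isomorphism in $\mathcal C_{B'}$. Hence $B\cong\operatorname{End}_{B'}(X)\cong B'$. ∎

The next lemma plays the role of the splitting in Beattie's sequence. The Galois object is again a centralizer.

**Lemma 4.2.** *Let $B$ be reduced and central simple. Then $S=B^W$ is a central graded division algebra, and $B\cong S\otimes T_L$ for a unique $L\in\mathcal L$.*

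*Proof.* Let $K$ be the field of even central elements of $S$.

*Step 1.* Put $B_1=\{b\in B:W\cdot b\subseteq S\}$. Sending $b$ to $(w\mapsto w\cdot b)$ embeds $B_1/S$ into $\operatorname{Hom}(W,S)$. This is a map of graded $S$-bimodules for the structure $(s\phi s')(w)=(-1)^{|s|}s\phi(w)s'$. The target is a direct sum of $n$ copies of a simple graded bimodule with endomorphism field $K$. So the image is $U\otimes_KS$ for a $K$-subspace $U\subseteq\operatorname{Hom}(W,K)$. Choose a $K$-basis $\xi_1,\dots,\xi_r$ of $U$ and odd elements $u_i\in B$ with $w\cdot u_i=\xi_i(w)$.

*Step 2.* For $s\in S$, the commutator $d_i(s)=[u_i,s]$ is $W$-invariant. Thus $d_i$ is an odd derivation of $S$. Let $z\in K$. Applying $d_i$ to $zs=sz$ gives $d_i(z)s=(-1)^{|s|}s\,d_i(z)$. For $s=d_i(z)$ we get $2d_i(z)^2=0$, so $d_i(z)=0$. Therefore each $u_i$ commutes with $K$.

*Step 3.* Let $K\otimes W$ act on $B$ by $(z\otimes w)b=z(w\cdot b)$. These operators anticommute. Choose $y_1,\dots,y_r\in K\otimes W$ with $\xi_i(y_j)=\delta_{ij}$. By Step 2,
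$$y_j(u_ib)=\delta_{ij}b-u_i\,y_j(b).$$
It follows that $B=\ker y_1\oplus u_1\ker y_1$, and that $\ker y_1$ is stable under the remaining $y_j$ and under left multiplication by the remaining $u_j$. By induction,
$$B=\bigoplus_{i_1<\dots<i_m}u_{i_1}\cdots u_{i_m}B'',\qquad B''=\bigcap_j\ker y_j,$$
and each summand is isomorphic to $B''$ as a vector space.

The space $B''$ is $W$-stable and contains $S$. If it were larger than $S$, it would contain an element of $B_1\setminus S$, since $W$ acts nilpotently. The image of that element in $U\otimes_KS$ would vanish on every $y_j$, and would therefore be zero. So $B''=S$.

*Step 4.* Now $S$ and the $u_i$ generate $B$. By Step 2, $K$ is central in $B$, so $K=k$. Thus $S$ is graded central simple, and its graded derivations are inner. Subtracting an odd element of $S$ from each $u_i$, we may assume that $d_i=0$. Then $u_iu_j+u_ju_i$ is even, is $W$-invariant and commutes with $S$, so it is a scalar $2b(\xi_i,\xi_j)$. For the Lagrangian $L$ attached to $(U,b)$ we obtain a surjective algebra morphism $S\otimes T_L\to B$ in $\mathcal C$. It is bijective by Step 3.

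Finally, $T_L$ is the graded centralizer of $S$ in $B$. By Subsection 4.1, $U$ is recovered from its odd elements $u$ with $W\cdot u\subseteq k$, and $b$ is recovered from their squares. This proves uniqueness. ∎

### 4.3 The classification

Let $\mathcal X$ be the set of Morita classes of central simple algebras in $\mathcal C$. We regard graded central simple algebras as algebras in $\mathcal C$ with trivial $W$-action.

**Proposition 4.3.** *The map $\mathrm{BW}(k)\times\mathcal L\to\mathcal X$, $([S],L)\mapsto[S\otimes T_L]$, is a bijection.*

*Proof.* The map is well defined on Brauer–Wall classes, so we may take $S$ to be a graded division algebra. Then $(S\otimes T_L)^W=S$, and $S\otimes T_L$ is reduced and central simple. Lemmas 4.1 and 4.2 give both surjectivity and injectivity. ∎

We identify $\mathcal X$ with $\mathrm{BW}(k)\times\mathcal L$ in this way. The class of $k$ is $(1,W)$.

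**Lemma 4.4.** *Suppose that $\ker f$ meets the radical of $\beta$ trivially. Then $\mathrm{Cl}(E,\beta,f)$ is central simple, and its class is $(C(\beta|_{\ker f}),L)$, where*
$$L=\{(w,f(e)):\ w\in W,\ e\in E,\ \ \beta(e,e')=f(e')(w)\text{ for all }e'\in E\}.\tag{4.1}$$

*Proof.* If $f$ is injective, this is (2.3). In general, let $E_0$ be a complement in $\ker f$ to the radical of $\beta|_{\ker f}$. Splitting off $E_0$ orthogonally splits off its Clifford algebra, on which $W$ acts trivially, and it does not change (4.1). So we may assume that $\ker f$ is totally isotropic. We then argue by induction on its dimension.

Take $0\neq v\in\ker f$. By hypothesis there is an isotropic $v'$ with $\beta(v,v')=1$. Write $E=\langle v,v'\rangle\perp E'$. The Clifford algebra of $\langle v,v'\rangle$ is $\operatorname{End}(P)$ for the graded space $P=k\oplus\Pi$. An element $w\in W$ acts on it as the commutator with $\frac12f(v')(w)\,v$. Since $v^2=0$, these operators make $P$ an object of $\mathcal C$. Therefore
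$$\mathrm{Cl}(E,\beta,f)\cong\operatorname{End}(P)\otimes\mathrm{Cl}(E',\beta,f)\sim\mathrm{Cl}(E',\beta,f).$$

The hypothesis passes to $E'$, and the kernel of $f$ loses one dimension. In (4.1), the equation for $e'=v$ says that $e\in kv\oplus E'$, and the equation for $e'=v'$ only determines the coefficient of $v$. So $E$ and $E'$ give the same $L$. ∎

## 5. The sequence for the full Brauer group

We compute the action on $\mathcal X$ of two families of elements of $\mathrm{BQ}(k,E(n))$, and compare it with (2.5).

### 5.1 The Azumaya algebras attached to Galois objects

For a symmetric form $\sigma$ on $W$, put
$$A_\sigma=\mathrm{Cl}(W\oplus W^*,\beta_\sigma,\mathrm{pr}_{W^*}),\qquad \beta_\sigma((w,\xi),(w,\xi))=\sigma(w,w)+2\xi(w).$$
This is the smash product of the $\Lambda(W)$-Galois object $\mathrm{Cl}(W,\sigma)$ with $\Lambda(W^*)$, as constructed in [CF, Section 5]. The form $\beta_\sigma$ is non-degenerate, so $A_\sigma$ is graded central simple.

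An algebra in $\mathcal C$ is Azumaya for $\mathcal R_0$ exactly when it is graded central simple [CF, Subsection 3.2]. Hence $A_\sigma$ and the elements of $\mathrm{BW}(k)$ define classes in $\mathrm{BQ}(k,E(n))$. They act on Morita classes by the graded tensor product.

**Proposition 5.1.** *An element $x\in\mathrm{BW}(k)$ acts on $\mathcal X$ as $(x,1)\in\widetilde G$. The class $[A_\sigma]$ acts as $(C(\sigma),g_\sigma)$.*

*Proof.* The first claim is clear. For the second, it suffices to compute $A_\sigma\otimes T_L$, with $L$ corresponding to $(U,b)$. This is the Clifford algebra of $W\oplus W^*\oplus U$, with form $\beta_\sigma\perp b$ and $f(w_1,\xi,u)=\xi+u$. The radical of the form lies in $U$, so Lemma 4.4 applies.

For $e=(w_1,\xi,u)$, the equations in (4.1) read $w_1=w$, $\xi=-\sigma w$ and $(w,u)\in L$. So the new Lagrangian is $g_\sigma L$. On $\ker f=\{(w,-u,u)\}$ the form is
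$$Q(w,u)=\sigma(w,w)-2u(w)+b(u,u).$$
It remains to prove that
$$[Q]=[\sigma]+\tau(W,g_\sigma W,g_\sigma L).\tag{5.1}$$

The last term equals $\tau(g_\sigma^{-1}W,W,L)$. Take $v_1=(w_1,\sigma w_1)$, $v_2=(w_2,0)$ and $v_3=(w_3,u)\in L$, and put $y=w_2-w_3$. Since $u(w_3)=b(u,u)$, Kashiwara's form takes the value
$$-\sigma(w_1,y)+u(y-w_1)+b(u,u).$$
Substituting $w_1=a+a'$ and $y=a-a'$ turns this into $-\sigma(a,a)+Q(a',u)$. The linear map $(v_1,v_2,v_3)\mapsto(a,a',u)$ is onto $W\oplus W\oplus U$. Thus the Maslov index is $[Q]-[\sigma]$, which proves (5.1). ∎

### 5.2 Tensor autoequivalences

We introduce three kinds of tensor autoequivalences of $\mathcal C$. All of them preserve the underlying graded spaces.

(a) For $\alpha\in\mathrm{GL}(W)$, the functor $F_\alpha$ lets $w$ act as $\alpha^{-1}(w)$. Its tensor structure is trivial.

(b) For $\lambda\in k^\times$, the functor $F_\lambda$ lets $w$ act as $\lambda^{-1}w$ on even elements and as $w$ on odd elements. Its tensor structure $F_\lambda(X)\otimes F_\lambda(Y)\to F_\lambda(X\otimes Y)$ is multiplication by $\lambda$ on tensors of two odd elements, and the identity on the other homogeneous tensors. Inspection of the four parities shows that this map is $W$-linear.

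(c) Let $t=\sum t_{ij}x_i\otimes x_j$ be a symmetric form on $W^*$, where $(x_i)$ is a basis of $W$. Then $F_t$ is the identity functor with tensor structure
$$J=\prod_{i,j}(1-t_{ij}\,x_i\otimes x_j).$$
This is an even element of the graded commutative algebra $\Lambda(W)\otimes\Lambda(W)$, so it acts $W$-linearly. It satisfies $(\Delta\otimes1)J=J_{13}J_{23}$ and $(1\otimes\Delta)J=J_{12}J_{13}$, and hence the cocycle condition.

For $\mu\in k^\times$, multiplication by $\mu$ on odd elements is an isomorphism of tensor functors
$$F_{\mu^2}\cong F_{\mu\,\mathrm{id}_W}.\tag{5.2}$$

**Lemma 5.2.** *The functor $F_tF_\lambda F_\alpha$ acts on $\mathcal X$ as $(1,p(t,\lambda,\alpha))\in\widetilde G$. If this action is trivial, the functor is isomorphic to the identity as a tensor functor.*

*Proof.* Let $B=S\otimes T_L$ be reduced, with $L$ corresponding to $(U,b)$. In all three cases the subspace $U\subseteq B$ still commutes with the invariants in the graded sense, so Lemma 4.2 identifies the image of $B$.

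The functor $F_\alpha$ fixes $S$ and transports $(U,b)$ along $\xi\mapsto\xi\alpha^{-1}$. The functor $F_\lambda$ replaces $(S,U,b)$ by $(S^\lambda,U,\lambda b)$. In $F_t(B)$, products with elements of $S$ are unchanged and the square of $u\in U$ is $b(u,u)+t(u,u)$. So $F_t$ replaces $b$ by $b+t|_U$.

By (2.3), the composite sends $(y,L)$ to $(y^\lambda,pL)$, where $p=p(t,\lambda,\alpha)$. This agrees with (2.5), because $pW=W$.

If the action is trivial, then $p$ is a scalar $\mu$. This means that $t=0$, $\lambda=\mu^2$ and $\alpha=\mu^{-1}\mathrm{id}_W$. Now apply (5.2). ∎

**Proposition 5.3.** *Every tensor autoequivalence $F$ of $\mathcal C$ is isomorphic to some $F_tF_\lambda F_\alpha$.*

*Proof.* Consider the module algebra $R=H^*$, with $(h\cdot\phi)(h')=\phi(h'h)$. Its $W$-invariants are the functions on $H/HW=k\mathbb Z_2$, and they form the Clifford algebra $\mathrm{Cl}\langle1\rangle$. So $R$ is reduced and central simple. As $\dim R=2^{n+1}$, Lemma 4.2 gives
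$$R\cong\mathrm{Cl}\langle1\rangle\otimes\mathrm{Cl}(W^*,b_0,\mathrm{id})$$
for some $b_0$.

The functor $F$ fixes the two simple objects, and it preserves lengths and socles. Hence $F(R)$ has dimension $2^{n+1}$, and its invariants are $\mathrm{Cl}\langle\lambda\rangle$ for some $\lambda\in k^\times$. Lemma 4.2 again gives $F(R)\cong\mathrm{Cl}\langle\lambda\rangle\otimes\mathrm{Cl}(W^*,b,\mathrm{id})$ for some $b$. Put $t=b-\lambda b_0$ and $F'=(F_tF_\lambda)^{-1}F$. By the computation in Lemma 5.2, $F'(R)\cong R$ as algebras in $\mathcal C$.

The forgetful tensor functor $\mathcal U$ is $X\mapsto\operatorname{Hom}_{\mathcal C}(X,R)^*$, with tensor structure induced by the multiplication of $R$. Therefore $\mathcal UF'\cong\mathcal U$ as tensor functors. By Tannaka reconstruction, $F'$ is induced by a Hopf automorphism of $H$. Such an automorphism fixes $c$ and preserves the space $W\oplus k(1-c)$ of skew-primitive elements. It then preserves the subspace $W$ of those that anticommute with $c$. Thus $F'\cong F_\alpha$ for some $\alpha$. ∎

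### 5.3 The exact sequence

We can now prove Theorem 1.1, in the following form.

**Theorem 5.4.** *The action of $\mathrm{BQ}(k,E(n))$ on Morita classes preserves $\mathcal X=\mathrm{BW}(k)\times\mathcal L$ and induces an isomorphism $\mathrm{BQ}(k,E(n))\cong\widetilde G$.*

*Proof.* Let $\Gamma$ be the subgroup generated by the image of $\mathrm{BW}(k)$, the classes $[A_\sigma]$, and the classes that Proposition 3.3(ii) attaches to the functors $F_tF_\lambda F_\alpha$. By Proposition 5.1 and Lemma 5.2, $\Gamma$ preserves $\mathcal X$ and acts on it through $\widetilde G$. Its image contains $\mathrm{BW}(k)$ and, by 2.2.2, projects onto $\mathrm{PGSp}(V)$. So the image is $\widetilde G$, and $\Gamma$ is transitive on $\mathcal X$.

Let $A$ be any Azumaya algebra in $\mathcal Z$. By Lemma 3.1, $[A]\cdot[k]$ belongs to $\mathcal X$. Hence $[A]=\gamma[A']$, where $\gamma\in\Gamma$ and $[A']$ fixes $[k]$. By Proposition 3.3(i), $[A']$ acts as a tensor autoequivalence. By Proposition 5.3 and Lemma 5.2, it acts on $\mathcal X$ as an element of $\widetilde G$. We obtain a surjective group morphism $\mathrm{BQ}(k,E(n))\to\widetilde G$.

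Suppose that $[A]$ is in its kernel. Then $A\sim k$ in $\mathcal C$, and the autoequivalence $F$ of Proposition 3.3(i) acts trivially on $\mathcal X$. Proposition 5.3 and Lemma 5.2 give $F\cong\mathrm{Id}$. Proposition 3.3(i) then gives $[A]=1$. ∎

The proof also shows that $\mathrm{BQ}(k,E(n))=\Gamma$. Thus the full Brauer group is generated by $\mathrm{BM}(k,E(n),\mathcal R_0)$ and the classes attached to tensor autoequivalences.

## 6. Applications

### 6.1 Sweedler Hopf algebra

*Proof of Corollary 1.2.* For $n=1$ we have $V=k^2$, $W=ke_1$, $\omega=\det$ and $\mathrm{GSp}(V)=\mathrm{GL}_2(k)$. For three distinct lines $kv_1,kv_2,kv_3$, put $a=\omega(v_1,v_2)$, $b=\omega(v_2,v_3)$ and $d=\omega(v_3,v_1)$. Kashiwara's form is
$$ax_1x_2+bx_2x_3+dx_3x_1=a\Big(x_1+\frac bax_3\Big)\Big(x_2+\frac dax_3\Big)-\frac{bd}{a}x_3^2,$$
so its Witt class is $\langle-abd\rangle$. For the vectors $e_1,ge_1,ghe_1$ we get $a=g_{21}$, $b=\det(g)h_{21}$ and $d=-(gh)_{21}$. If one of these numbers is zero, two of the lines coincide and the index vanishes. ∎

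### 6.2 Failure of the direct product decomposition

*Proof of Corollary 1.3.* Let $\mathrm{SL}_2(k)$ act on one hyperbolic plane of $V$ spanned by a basis vector of $W$ and its dual vector. Pull (1.2) back to this group. By additivity of $\tau$, we get the central extension of $\mathrm{SL}_2(k)$ by $\mathrm{BW}(k)$ with the cocycle of Corollary 1.2. This cocycle is trivial when either argument is upper triangular. Put
$$u(r)=\Big(1,\begin{pmatrix}1&r\\0&1\end{pmatrix}\Big),\qquad l(r)=\Big(C\langle-r\rangle,\begin{pmatrix}1&0\\r&1\end{pmatrix}\Big).$$
Both are additive in $r$. For $l$ this follows from the relations $\langle r,-r\rangle=0$ and $\langle r,s\rangle=\langle r+s,rs(r+s)\rangle$ in the Witt group.

Conjugation by a lift of $\operatorname{diag}(a,a^{-1})$ sends $u(r)$ to $u(a^2r)$ and $l(r)$ to $l(a^{-2}r)$. Our hypothesis forces $k$ to be infinite, so we may choose $a^2\neq1$. Then $u(r)$ and $l(r)$ are commutators. In a central extension a commutator does not depend on the lifts chosen, so the image of any splitting contains all $u(r)$ and $l(r)$.

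That image therefore contains $w(a)=u(a)\,l(-a^{-1})\,u(a)$, whose first component is $C\langle a\rangle$. It also contains
$$h(a)=w(a)w(1)^{-1}=\big(C\langle a,-1\rangle,\ \operatorname{diag}(a,a^{-1})\big).$$
Now
$$h(a)h(b)h(ab)^{-1}=\big(C\langle a,b,-1,-ab\rangle,\ 1\big).\tag{6.1}$$
The first component is the class of the quaternion algebra $(a,b)_k$ in $\mathrm{Br}(k)\subseteq\mathrm{BW}(k)$ [L, Chapter V]. A splitting would force all these classes to be trivial. ∎

### 6.3 Examples

**Algebraically closed fields.** Here $\mathrm{BW}(k)=\mathbb Z_2$, and $C(\varphi)$ is the parity of the rank of $\varphi$. The vectors $v_2+v_3-v_1$, $v_3+v_1-v_2$ and $v_1+v_2-v_3$ identify the radical of Kashiwara's form with $(L_2\cap L_3)\oplus(L_3\cap L_1)\oplus(L_1\cap L_2)$. So the cocycle in (1.1) is the coboundary of $g\mapsto\dim W/(W\cap gW)$ modulo $2$. Hence
$$\mathrm{BQ}(k,E(n))\cong\mathbb Z_2\times\mathrm{PSp}_{2n}(k).$$
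This recovers the group found in [BN] and extends that computation to odd characteristic.

**Finite fields.** For $q$ odd, $\mathrm{BW}(\mathbb F_q)$ has order $4$. Therefore
$$|\mathrm{BQ}(\mathbb F_q,E(n))|=4q^{n^2}\prod_{i=1}^n(q^{2i}-1).$$

**The real field.** We have $\mathrm{BW}(\mathbb R)=\mathbb Z_8$, generated by $C\langle1\rangle$. Similitudes with negative multiplier act on it by inversion, and the cocycle is the classical Maslov index modulo $8$.

Take $n=1$. Since $u(r)$ and $l(r)$ are determined as commutators, they satisfy Steinberg's relations for $\mathrm{SL}_2$ [S, Section 6]. By (6.1), the associated symbol is the Hilbert symbol. So their images in $\mathrm{BQ}(\mathbb R,H_4)$ generate a quotient of the metaplectic group $\mathrm{Mp}_2(\mathbb R)$ by a central subgroup. The center of $\mathrm{Mp}_2(\mathbb R)$ is cyclic of order $4$, generated by $h(-1)$. Its image $C\langle-1,-1\rangle\in\mathbb Z_8$ also has order $4$. Thus $\mathrm{Mp}_2(\mathbb R)$ embeds into $\mathrm{BQ}(\mathbb R,H_4)$.

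**Problem 6.1.** Section 3 holds for every finite dimensional Hopf algebra. Can the same action be used to compute the full Brauer group of the Taft algebra of dimension $N^2$ over a field containing a primitive $N$-th root of unity? Does the norm residue symbol of degree $N$ then take the place of the quaternion symbol in (6.1)?
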